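\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vc}{\mathcal{V}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gram}{Gram}
\renewcommand{\subset}{\subseteq}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A linear bound for squares of base-point-free subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U\subset\C[x_1,\dots,x_n]_d$ be a base-point-free subspace of codimension $k\le d-1$. Vill proved that $U^2$ has codimension at most $k^2+\binom{k+2}{3}$, regardless of $n$ and $d$. We give a short proof that uses only linear algebra and the dimension theory of varieties. It also yields the bound $4k$, and the sharp bound $k$ when $d$ is large.
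\end{abstract}

\maketitle

\section{Introduction}

Extremal questions about Hilbert functions of ideals can often be answered with monomials. The model is Macaulay's theorem \cite{macaulay}. Its refinement to ideals containing a regular sequence was conjectured by Eisenbud, Green and Harris \cite{egh}, and a proof in characteristic zero has recently been announced \cite{openai}.

The same questions can be asked for subalgebras. Let $n,d\ge2$ and $A=\C[x_1,\dots,x_n]$. The algebra generated by a subspace $U\subset A_d$ has as its second graded piece the space $U^2\subset A_{2d}$ spanned by the products of two elements of $U$. Boij and Conca \cite{bc} showed that among the subspaces of a given dimension, $\dim U^2$ is minimized by a strongly stable one. A proper strongly stable subspace has a base-point, and one base-point already forces $\codim U^2\ge n$.

Vill \cite{vill2020} discovered that the dependence on $n$ disappears for base-point-free subspaces of small codimension. His explicit bound \cite{vill2023} is the first inequality below. The second is the improvement that our proof provides.

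\begin{thm*}[Corollary \ref{cor:main}]
Let $U\subset A_d$ be a base-point-free subspace of codimension $k\le d-1$. Then
\[
\codim U^2\le k^2+\binom{k+2}{3}\qquad\text{and}\qquad \codim U^2\le 4k.
\]
\end{thm*}

The proof in \cite{vill2023} reduces to forms of degree $k$ in $2k$ variables, using generic initial ideals and theorems of Macaulay, Gotzmann and Green. It then solves an extremal problem for strongly stable subspaces. We need none of these tools, and we make no such reduction. A linear functional that vanishes on $U^2$ is annihilated by a subspace of $U$ of codimension at most $2k$ in $A_d$. If there are too many such functionals, a dimension count produces a nonzero one for which this subspace is base-point-free. That is impossible, because a base-point-free subspace of codimension less than $2d$ generates $A_{2d}$ as an ideal.

Statements of this last kind are known. Green \cite[Theorem 2]{green} covers codimension at most $d$. Blekherman \cite[Theorem 2.5]{blekherman}, whose use of functionals and their kernels we follow, gives the range $\codim<3d-2$ for $n,d\ge3$ by means of Cayley--Bacharach duality. We prove the case we need from scratch, so the proof of the theorem depends on none of the works cited.

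Section \ref{sec:prelim} contains two inequalities for the Hilbert function of a functional. In Section \ref{sec:ideal} we derive the generation statement from them, and in Section \ref{sec:bound} we prove the theorem. Section \ref{sec:gram} records the consequence for Gram spectrahedra.

\section{Preliminaries}
\label{sec:prelim}

We write $\vc(S)\subset\P^{n-1}$ for the zero set of a set $S$ of forms. A subspace $U\subset A_d$ is \emph{base-point-free} if $\vc(U)=\varnothing$.

\begin{dfn}
A \emph{functional of degree $N$} is a linear map $\psi\colon A_N\to\C$. For $g\in A_t$ with $t\le N$, let $g\psi$ be the functional $f\mapsto\psi(gf)$ of degree $N-t$. For $0\le j\le N$ put
\[
h_j(\psi)=\dim A_j\psi.
\]
\end{dfn}

The number $h_j(\psi)$ is the rank of the pairing $A_j\times A_{N-j}\to\C$, $(f,g)\mapsto\psi(fg)$. Hence $h_j(\psi)=h_{N-j}(\psi)$, and $h_j(\psi)\ge1$ if $\psi\ne0$.

Suppose $y\in A_1$ and $g\in A_t$ satisfy $yg\psi=0$. Then $g$ maps $A_j\psi$ onto $A_jg\psi$, and the kernel contains $A_{j-1}y\psi$. Therefore
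\begin{equation}
\label{eq:split}
h_j(\psi)\ge h_{j-1}(y\psi)+h_j(g\psi)\qquad(1\le j\le N-t).
\end{equation}
This is a variant of Stanley's decomposition of a Gorenstein Hilbert function, see \cite[Lemma 2.3]{mnz}. When there are no such zero divisors, we use the classical lemma of Hopf on bilinear maps \cite{hopf} instead. Its proof is included in the next argument.

\begin{lem}
\label{lem:step}
Let $\psi\ne0$ be a functional of degree $N$ and let $1\le j\le N/2$. There is $y\in A_1$ with $y\psi\neq0$ such that one of the following holds:
\begin{enumerate}
\item $h_j(\psi)\ge h_{j-1}(y\psi)+h_j(g\psi)$ for some $g\in A_{j-1}$ with $g\psi\ne0$,
\item $h_j(\psi)\ge h_{j-1}(y\psi)+h_1(\psi)-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the well-defined linear map
\[
A_1\psi\otimes A_{j-1}\psi\to A_j\psi,\qquad y\psi\otimes g\psi\mapsto yg\psi.
\]
If its kernel contains a tensor of rank one, then \eqref{eq:split} gives (i). Otherwise the kernel meets the cone of tensors of rank at most one only in $0$. This cone has dimension $h_1(\psi)+h_{j-1}(\psi)-1$, so $h_j(\psi)\ge h_1(\psi)+h_{j-1}(\psi)-1$. Any $y$ with $y\psi\ne0$ then satisfies (ii), because $y$ maps $A_{j-1}\psi$ onto $A_{j-1}y\psi$.
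\end{proof}

\section{Ideals generated by base-point-free subspaces}
\label{sec:ideal}

\begin{lem}
\label{lem:rank}
Let $K\subset A_d$ be base-point-free and let $0\le e\le d$. Let $\psi\neq0$ be a functional of degree $d+e$ with $K\psi=0$. Then the following hold:
\begin{enumerate}
\item $h_j(\psi)\ge e+1$ for $e\le j\le d$,
\item if $h_1(\psi)\ge3$, then $h_e(\psi)\ge2e$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove each part by induction on $e$, the case $e=0$ being clear. Note that $K$ also annihilates every multiple $g\psi$ of degree at least $d$.

(i): If $h_1(\psi)=1$, then $n-1$ independent linear forms annihilate $\psi$. So $\psi$ is a multiple of the evaluation at their common zero, and this point lies in $\vc(K)$, which is impossible. Hence $h_1(\psi)\ge2$. By symmetry we may assume $j\le(d+e)/2$. In both cases of Lemma \ref{lem:step} we get $h_j(\psi)\ge h_{j-1}(y\psi)+1$, and $h_{j-1}(y\psi)\ge e$ by induction.

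(ii): Apply Lemma \ref{lem:step} with $j=e$. In its first case $g\psi$ has degree $d+1$, so $h_e(g\psi)\ge2$ by (i). In both cases we therefore have
\[
h_e(\psi)\ge h_{e-1}(y\psi)+2.
\]
If $h_1(y\psi)\ge3$, we are done by induction. Otherwise the map $y\colon A_1\psi\to A_1y\psi$ is not injective, so there is $z\in A_1$ with $z\psi\ne0$ and $yz\psi=0$. Both $y\psi$ and $z\psi$ have degree $d+e-1$. By \eqref{eq:split} and (i),
\[
h_e(\psi)\ge h_{e-1}(y\psi)+h_e(z\psi)\ge e+e.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:generate}
Let $K\subset A_d$ be a base-point-free subspace with $\codim K<2d$. Then no nonzero functional $\psi$ of degree $2d$ satisfies $K\psi=0$. Equivalently, $KA_d=A_{2d}$.
\end{prop}
\begin{proof}
Suppose there is such a $\psi$. Then $h_d(\psi)\le\codim K<2d$, so $h_1(\psi)\le2$ by Lemma \ref{lem:rank}(ii). Thus $\psi$ is annihilated by the ideal of a line $L\subset\P^{n-1}$. The degree $d$ part of this ideal has codimension $d+1$. It does not contain $K$, since $K$ has no base-point on $L$. Hence $h_d(\psi)\le d$, contradicting Lemma \ref{lem:rank}(i).
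\end{proof}

\section{Bounding the codimension of the square}
\label{sec:bound}

\begin{thm}
\label{thm:main}
Let $U\subset A_d$ be a base-point-free subspace of codimension $k\le d-1$. If $r$ is a positive integer with $\binom{d+r}{r}>rk^2+2k$, then $\codim U^2\le rk$.
\end{thm}
\begin{proof}
Suppose not. Then there is a space $\Phi$ of functionals of degree $2d$ that vanish on $U^2$, with $\dim\Phi=rk+1$. Let $W$ be the $k$-dimensional space of functionals of degree $d$ that vanish on $U$. We have $u\phi\in W$ for all $u\in U$ and $\phi\in\Phi$. Hence
\[
K_\phi=\{u\in U\colon u\phi=0\}
\]
has codimension at most $k$ in $U$, and so at most $2k<2d$ in $A_d$. We will contradict Proposition \ref{prop:generate} by finding $\phi\ne0$ for which $K_\phi$ is base-point-free.

Let $C=\bigcap_{\phi\in\Phi}K_\phi$. It is enough to intersect over a basis of $\Phi$, so
\[
\codim_{A_d} C\le k+k(rk+1)<\binom{d+r}{r}.
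\]
The right-hand side is the dimension of the space of forms of degree $d$ in $r+1$ variables. So for any $r+1$ of the variables, $C$ contains a nonzero form in these variables alone. Thus any $r+1$ coordinates are algebraically dependent on the affine cone over $\vc(C)$, and $\dim\vc(C)\le r-1$.

Since $U$ is base-point-free, a general element of $U$ vanishes identically on no irreducible component of a given closed subset of $\P^{n-1}$. We can therefore successively choose $u_1,\dots,u_r\in U$ with $\vc(C,u_1,\dots,u_r)=\varnothing$. The linear map
\[
\Phi\to W^{\oplus r},\qquad \phi\mapsto(u_1\phi,\dots,u_r\phi)
\]
has some $\phi\ne0$ in its kernel, because $\dim\Phi>rk$. Then $K_\phi$ contains $C$ and $u_1,\dots,u_r$, so it is base-point-free.
\end{proof}

\begin{cor}
\label{cor:main}
Let $U\subset A_d$ be a base-point-free subspace of codimension $k\le d-1$. Then
\[
\codim U^2\le
\begin{cases}
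4k&\text{always},\\
2k&\text{if } d\ge2k,\\
k&\text{if } d\ge k^2+2k.
\end{cases}
\]
In particular, $\codim U^2\le k^2+\binom{k+2}{3}$.
\end{cor}
\begin{proof}
We apply Theorem \ref{thm:main} with $r=4$, $2$ and $1$. The value $r=4$ is always allowed, since $d+4\ge k+5$ and
\[
24\left(\binom{k+5}{4}-4k^2-2k\right)=k^4+k(14k^2-25k+106)+120>0.
\]
If $d\ge2k$, then $\binom{d+2}{2}\ge(k+1)(2k+1)>2k^2+2k$. For $r=1$ the condition reads $d+1>k^2+2k$.

Finally, $k^2+\binom{k+2}{3}=\frac k6(k^2+9k+2)$. For $k\ge2$ this is at least $4k$. For $k\le1$ it equals $2k$, and in that case $d\ge2k$.
\end{proof}

\begin{example}
For $1\le k\le d-1$, let $U$ be spanned by all monomials of degree $d$ other than $x_1^{d-i}x_2^i$, $1\le i\le k$. It contains every $x_j^d$, so it is base-point-free. None of the monomials $x_1^{2d-i}x_2^i$, $1\le i\le k$, lies in $U^2$. Hence the bound $k$ in Corollary \ref{cor:main} is attained for all $n\ge2$ and $d\ge k^2+2k$.

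If $k=d-1$, then $U^2$ contains only three of the $2d+1$ monomials of degree $2d$ in $x_1,x_2$, so $\codim U^2\ge2k$. Thus the constant $4$ cannot be lowered below $2$. We do not know whether $2k$ is an upper bound for all $k\le d-1$. For $k\le2$ it is, by the separate analysis of these cases in \cite[Section 4]{vill2023}.
\end{example}

\section{Faces of Gram spectrahedra}
\label{sec:gram}

Write $R=\R[x_1,\dots,x_n]$ and let $f\in R_{2d}$ be a sum of squares. The positive semidefinite Gram matrices of $f$ form its Gram spectrahedron $\gram(f)$. The matrices in the relative interior of a nonempty face $F$ have a common image $U\subset R_d$, whose codimension is the \emph{corank} of $F$. One has $f\in U^2$ and, by Scheiderer \cite{scheiderer},
\[
\dim F=\binom{\dim U+1}{2}-\dim U^2.
\]
As in \cite{vill2023}, a bound on $\codim U^2$ therefore bounds the dimension of $F$.

\begin{cor}
Let $f\in R_{2d}$ be a sum of squares that defines a non-singular complex hypersurface. Every face $F$ of $\gram(f)$ of corank $k\le d-1$ satisfies
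\[
\dim F\le\binom{\dim R_d-k+1}{2}-\dim R_{2d}+4k.
\]
\end{cor}
\begin{proof}
Since $f\in U^2$, a common complex zero of $U$ would be a singular point of $f$. So Corollary \ref{cor:main} applies to $U\otimes_\R\C$, and extending scalars does not change $\codim U^2$.
\end{proof}

\end{document}
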